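# A short direct proof of Busch's theorem on stochastic isometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Busch proved that every positive, trace-preserving isometry between spaces of self-adjoint trace-class operators is a convex combination of conjugations by linear or antilinear isometries with mutually orthogonal ranges. We give a short self-contained proof, valid in every dimension. Expanding one product gives all the algebraic relations needed, and the isometries are then written down explicitly. The only substantial tool is the spectral theorem for compact self-adjoint operators.

## 1. Introduction

### The theorem

Let $H\neq\{0\}$ and $K$ be complex Hilbert spaces, with inner products linear in the second argument. Let $V(H)$ be the real Banach space of self-adjoint trace-class operators on $H$, with the trace norm $\|\cdot\|_1$. A *stochastic isometry* is a real-linear, positive, trace-preserving map $T:V(H)\to V(K)$ with $\|T(\rho)\|_1=\|\rho\|_1$ for all $\rho$. It need not be surjective or completely positive.

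**Theorem** (Busch [1, Theorem 1]). *Let $T:V(H)\to V(K)$ be a stochastic isometry. There are finitely or countably many weights $w_k>0$ with $\sum_k w_k=1$, and linear or antilinear isometries $U_k:H\to K$ with mutually orthogonal ranges, such that*

$$
T(\rho)=\sum_k w_k\,U_k\rho\,U_k^*\qquad(\rho\in V(H)). \tag{1}
$$

*The series converges in trace norm.*

Busch's formulation is obtained by putting $K_k=U_kH$ and $K_0=(\bigoplus_k K_k)^\perp$. Then $\dim K_k=\dim H$, and $U_k:H\to K_k$ is unitary or antiunitary. He assumes that $H$ and $K$ are separable, which we do not need.

### Previous proofs

**Busch's proof** [1, Sections 4–5] first shows that the images of all pure states have the same eigenvalues and multiplicities. This reduces the problem to maps that send pure states to multiples of projections. He separates the linear and antilinear parts by computing fourfold products of these projections, and then splits each part into pure maps. Finally he invokes a Wigner-type theorem of Davies [3, Theorem 2.3.1]. His appendix sketches an alternative to the second half, based on Kadison's work [5].

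**The Jordan route** is, to my knowledge, the shortest previously available route to the full statement. Once $T$ is known to preserve orthogonality, it has four stages.

1. Factor $T=DJ$, where $J$ is a Jordan $*$-homomorphism and $D$ commutes with its range, by the method of Yeadon [11] and Wolff [10].
2. Split $J$ into a homomorphism and an antihomomorphism, by the theorems of Jacobson–Rickart [4], Kadison [5] or Størmer [8].
3. Identify these with multiples of the identity and of the transpose representation of the compact operators.
4. Compute the commutant and diagonalize $D$ in it.

This is brief if the structure theorems are quoted, but those theorems then carry the proof. Li, Tsai, Wang and Wong follow a scheme of this kind for matrix algebras in [7].

**A direct matrix proof** was given by the same authors [6, Theorem 2.1 and the remarks after it]. They classify disjointness preservers on rectangular matrices, and their argument also covers Hermitian matrices. It uses block computations and induction on the dimension. They describe it as "computational and long" and ask for a short, conceptual proof.

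**For completely positive maps** in finite dimensions, Veltheim and Keski-Vakkuri [9, Appendix A] give a short proof using a Stinespring dilation. Complete positivity removes the antilinear terms, and with them the main difficulty.

### What is new

The contribution is the proof. Fix a unit vector $e$ and put $B_y=T(ye^*)$ for $y\perp e$, in the notation defined below. Orthogonality preservation directly gives

$$B_yB_f=0\qquad\text{for all }y,f\perp e .$$

So if $M$ is the closed span of the ranges of the $B_y$, then every $B_y$ vanishes on $M$ and every $B_y^*$ vanishes on $M^\perp$. This one subspace separates the linear from the antilinear terms, for all directions $y$ at once. Eigenvectors of $T(ee^*)$ in $M^\perp$ give the linear $U_k$, and eigenvectors in $M$ give the antilinear ones. What remains is a $2\times2$ calculation.

The proof therefore constructs no Jordan homomorphism, weight operator or commutant. It uses no Wigner-type theorem, representation theory, dilation or induction on the dimension.

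Three ingredients are known, and each is proved here in the form needed. Step 1 is the standard observation that isometries preserve orthogonality, as in [1]. Comparing coefficients along a family of orthogonal pairs is used, with a real parameter, in [6, Section 2], where the relations (7) appear in block form. The map $y\mapsto T(ye^*)\xi$ is the classical intertwiner for representations of algebras of finite-rank operators; see [2].

## 2. Proof of the theorem

Write $xy^*$ for the operator $v\mapsto\langle y,v\rangle x$. The adjoint of a bounded antilinear map $U$ is defined by $\langle U^*v,x\rangle=\langle Ux,v\rangle$. Thus $U(xx^*)U^*=(Ux)(Ux)^*$ for both linear and antilinear $U$. Extend $T$ complex-linearly to all trace-class operators, so that $T(a^*)=T(a)^*$.

### Step 1. Orthogonality is preserved

We claim that

$$
x\perp y\quad\Longrightarrow\quad T(xx^*)\,T(yy^*)=0. \tag{2}
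$$

We may take $x,y$ to be unit vectors. Put $\rho=T(xx^*)$ and $\sigma=T(yy^*)$. Then $\rho-\sigma$ has trace $0$ and trace norm $2$. So the support projection $P$ of its positive part satisfies $\operatorname{tr}(P\rho)-\operatorname{tr}(P\sigma)=1$. Both traces lie in $[0,1]$, hence $\operatorname{tr}((I-P)\rho)=\operatorname{tr}(P\sigma)=0$. By positivity, $\rho=\rho P$ and $P\sigma=0$. Therefore $\rho\sigma=0$.

### Step 2. One expansion

Fix a unit vector $e\in H$. For $y\in e^\perp$ put

$$
A=T(ee^*),\qquad B_y=T(ye^*),\qquad C_y=T(yy^*),\qquad S_y=B_y+B_y^* .
$$

The map $y\mapsto B_y$ is complex-linear.

Let $y,f\in e^\perp$ with $\langle y,f\rangle=1$. For every $z\in\mathbb C$ we have $e+zy\perp f-\bar ze$, so (2) gives

$$
\bigl(A+zB_y+\bar zB_y^*+z\bar z\,C_y\bigr)\bigl(C_f-zB_f-\bar zB_f^*+z\bar z\,A\bigr)=0. \tag{3}
$$

A polynomial in $z$ and $\bar z$ that vanishes on $\mathbb C$ has all its coefficients zero. The coefficient of $z^2$ gives $B_yB_f=0$. For fixed $f\ne0$, the vectors $y\in e^\perp$ with $\langle y,f\rangle=1$ span $e^\perp$. Hence

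$$
B_yB_f=0\qquad\text{for all }y,f\in e^\perp. \tag{4}
$$

Now let $f=y$ be a unit vector. The coefficients of $z$, $\bar z$ and $z\bar z$ in (3) give

$$
AB_y=B_yC_y,\qquad AB_y^*=B_y^*C_y, \tag{5}
$$

$$
B_yB_y^*+B_y^*B_y=A^2+C_y^2. \tag{6}
$$

Adding the equations (5), taking adjoints, and using $B_y^2=0$ with (6), we obtain for every unit vector $y\perp e$

$$
AS_y=S_yC_y,\qquad C_yS_y=S_yA,\qquad S_y^2=A^2+C_y^2. \tag{7}
$$

### Step 3. Definition of $w_k$ and $U_k$

Let $M\subseteq K$ be the closed linear span of the ranges of all the $B_y$. By (4), every $B_y$ vanishes on $M$. By the definition of $M$, every $B_y^*$ vanishes on $M^\perp$.

By (5), the self-adjoint operator $A$ leaves $M$ invariant, and hence also $M^\perp$. Diagonalizing it on each of these two subspaces gives

$$
A=\sum_k w_k\,\xi_k\xi_k^*,\qquad w_k>0,\qquad \sum_k w_k=1,
$$

where the $\xi_k$ are orthonormal and each lies in $M^\perp$ or in $M$. For $\lambda\in\mathbb C$ and $y\perp e$, define

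$$
U_k(\lambda e+y)=
\begin{cases}
\lambda\,\xi_k+w_k^{-1}B_y\,\xi_k & \text{if }\xi_k\in M^\perp,\\[2pt]
\bar\lambda\,\xi_k+w_k^{-1}B_y^*\,\xi_k & \text{if }\xi_k\in M.
\end{cases}
$$

This map is linear in the first case and antilinear in the second. In both cases

$$
U_ke=\xi_k,\qquad U_ky=w_k^{-1}S_y\xi_k\quad(y\perp e),
$$

so the two cases need not be distinguished again.

### Step 4. The image of a pure state

We claim that for every unit vector $x\in H$,

$$
\text{the vectors }U_kx\text{ are orthonormal, and}\quad T(xx^*)=\sum_k w_k\,(U_kx)(U_kx)^*. \tag{8}
$$

This holds for $x=e$, and it is unaffected by multiplying $x$ by a scalar of modulus one. So we may assume that $x=ce+sy$, where $y\perp e$ is a unit vector and $c,s$ are real with $c^2+s^2=1$.

Write $S=S_y$, $C=C_y$ and $\eta_k=U_ky=w_k^{-1}S\xi_k$. Then

$$
\begin{aligned}
A\xi_k&=w_k\xi_k, &\qquad S\xi_k&=w_k\eta_k, &\qquad C\xi_k&=0,\\
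A\eta_k&=0, & S\eta_k&=w_k\xi_k, & C\eta_k&=w_k\eta_k.
\end{aligned} \tag{9}
$$

The first row follows from the definitions and from $CA=0$, which is a case of (2). The second row follows by applying the three identities (7) to $\xi_k$.

The $\eta_k$ lie in $\ker A$, so they are orthogonal to all the $\xi_j$. Also

$$\langle\eta_j,\eta_k\rangle=w_j^{-1}\langle\xi_j,S\eta_k\rangle=\delta_{jk}.$$

Hence the vectors $U_kx=c\xi_k+s\eta_k$ are orthonormal. By (9),

$$
T(xx^*)\,U_kx=(c^2A+csS+s^2C)(c\xi_k+s\eta_k)=w_k\,U_kx .
$$

The operator $T(xx^*)$ is positive with trace $1$, and these eigenvalues already sum to $1$. It therefore vanishes on the orthogonal complement of the $U_kx$. This proves (8).

### Step 5. Conclusion

By (8), each $U_k$ is an isometry.

Let $j\ne k$ and let $x$ be a unit vector. By (8), $U_jx\perp U_kx$. If $x'\perp x$ is a unit vector, then also $U_jx\perp U_kx'$. Indeed, these two vectors lie in the ranges of $T(xx^*)$ and $T(x'x'^*)$, which are orthogonal by (2). Since $H=\mathbb Cx\oplus x^\perp$, we get $U_jx\perp U_kH$. So the ranges of the $U_k$ are mutually orthogonal.

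Since $\|U_k\rho U_k^*\|_1=\|\rho\|_1$, the series in (1) converges in trace norm and defines a bounded real-linear map. By (8), this map agrees with $T$ on the rank-one projections. Their real span is dense in $V(H)$, so (1) holds. ∎

## 3. Two by-products

Neither of the following is needed for the theorem. The first is Busch's result on completely positive maps [1, Theorem 2], for which 2-positivity suffices.

**Corollary.** *If the complex-linear extension of a stochastic isometry is 2-positive, then all the $U_k$ constructed above are linear.*

*Proof.* Suppose that $\xi_k\in M$ for some $k$. Then $M\ne\{0\}$, so there is a unit vector $y\perp e$. With $\eta_k=U_ky$ we have $B_y^*\xi_k=w_k\eta_k$. By 2-positivity,

$$
\begin{pmatrix}A&B_y^*\\ B_y&C_y\end{pmatrix}
=\begin{pmatrix}T(ee^*)&T(ey^*)\\ T(ye^*)&T(yy^*)\end{pmatrix}\ge0 .
$$

By (9), the quadratic form of this matrix takes the value $-2w_k<0$ at $(\eta_k,-\xi_k)$. This is a contradiction. ∎

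The second shows that positivity and the trace are inessential once (2) is known. It contains the case of [6, Theorem 2.1] concerning maps between complex Hermitian matrices, and so supplies the short proof requested there for that case.

**Proposition.** *Let $T$ be a real-linear map from the finite-rank self-adjoint operators on $H$ to the compact self-adjoint operators on $K$, and suppose that $T$ satisfies (2). Then (1) holds for all finite-rank self-adjoint $\rho$, with convergence in operator norm. Here the $U_k$ are linear or antilinear isometries with mutually orthogonal ranges. The $w_k$ are nonzero real numbers that form a finite (possibly empty) sequence or tend to zero.*

*Proof.* Follow Steps 2–5, taking the $w_k$ to be the nonzero eigenvalues of $A$. Linearity replaces the density argument in Step 5. Only the trace argument at the end of Step 4 needs a substitute.

By (9), $T(xx^*)$ annihilates each vector $s\xi_k-c\eta_k$. It remains to show that it vanishes on the orthogonal complement $L$ of all the $\xi_k$ and $\eta_k$. By (9), $L$ is invariant under the self-adjoint operators $A$, $S$ and $C$. On $L$ we have $A=0$, so (7) gives $SC=0$ and $S^2=C^2$ there. Hence $C^3=S^2C=0$ on $L$. By self-adjointness, $C=0$ and then $S=0$ on $L$. Thus $T(xx^*)=c^2A+csS+s^2C$ vanishes on $L$, and (8) follows. ∎
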